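# A Short Proof of Compactness for Special Lagrangian Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's theorem that hypersurfaces of constant special Lagrangian curvature $\theta\in[(n-1)\pi/2,n\pi/2[$ have precompact Gauss liftings, and degenerate only when $\theta=(n-1)\pi/2$, to normal sphere bundles of geodesics. Precompactness is deduced from the monotonicity formula for minimal submanifolds. The degenerate limits are found by applying Hopf's boundary point argument to a single angle. No Bernstein theorem is quoted, and unique continuation for elliptic equations is not needed.

## 1 - Introduction.

### 1.1 Special Lagrangian Curvature.

Labourie [9] showed that convex surfaces of constant Gaussian curvature in a three dimensional manifold form a precompact family once they are lifted to the unit sphere bundle, and that the only new limits are tubes about geodesics. Smith [12] found a curvature for which this remains true in every dimension. The purpose of this paper is to simplify his proof.

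Let $M$ be a Riemannian manifold of dimension $n+1$ and let $\rho>0$. If $\Sigma$ is an immersed hypersurface with unit normal $\nu$, and if $\lambda_1,\dots,\lambda_n$ are the eigenvalues of its shape operator $A=\nabla\nu$, then its **$\rho$-special Lagrangian curvature** is
$$
\mathrm{SL}_\rho(\Sigma)=\operatorname{tr}\arctan(\rho A)=\sum_j\arctan(\rho\lambda_j).
$$
Its **Gauss lifting** is the immersion $\rho\nu$ into the bundle $S_\rho M$ of tangent vectors of length $\rho$.

### 1.2 Principal Results - Positive Special Legendrian Submanifolds.

Let $Z$ be a Riemannian manifold with a positive special Legendrian structure. Write $\mathcal{SL}^+_\theta(Z)$ for the space of its complete, pointed, positive $\theta$-special Legendrian immersed submanifolds, with the Cheeger/Gromov topology. These terms are defined in part 2. The first result is Theorem 1.2 of [12].

**Theorem 1.1 (Precompactness).** *If $Z$ is complete, then the base point map $\mathcal{SL}^+_\theta(Z)\to Z$ is proper: every sequence whose base points stay in a compact set has a convergent subsequence.*

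*Remark:* Completeness of the ambient space is also assumed in [12], in section 2.3 and Lemma 4.5.

### 1.3 Principal Results - Constant Special Lagrangian Curvature.

For $\theta\in[(n-1)\pi/2,n\pi/2[$, let $\hat{\mathcal F}_{\rho,\theta}(M)$ be the set of complete, pointed Gauss liftings of hypersurfaces with $\mathrm{SL}_\rho=\theta$. It is contained in $\mathcal{SL}^+_\theta(S_\rho M)$, so that, when $M$ is complete, Theorem 1.1 makes it precompact over each compact subset of $M$. The main theorem of [12], Theorem 1.4 there, describes its boundary in $\mathcal{SL}^+_\theta(S_\rho M)$.

**Theorem 1.2 (Degenerate limits).** *Let $M$ be any Riemannian manifold of dimension $n+1$ and let $\rho>0$.*

*(i) For $(n-1)\pi/2<\theta<n\pi/2$, the set $\hat{\mathcal F}_{\rho,\theta}(M)$ has no boundary points.*

*(ii) For $\theta=(n-1)\pi/2$, each boundary point is a covering of the normal $\rho$-sphere bundle of a complete geodesic.*

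*Remark:* Coverings are also what is meant, and proved, in [12]. For $n\geq3$, such a covering is itself the normal sphere bundle of a covering of the geodesic.

We deduce Theorem 1.2 from a more general statement which involves neither limits nor completeness.

**Theorem 1.3 (Dichotomy).** *Let $\hat\Sigma$ be a connected, positive special Legendrian submanifold of $S_\rho M$ of phase $\theta$. Then either*

*(i) $\hat\Sigma$ is the Gauss lifting of a hypersurface with $\mathrm{SL}_\rho=\theta$; or*

*(ii) $\theta=(n-k)\pi/2$ for an integer $0\leq k<n$, and $\hat\Sigma$ is locally an open subset of the normal $\rho$-sphere bundle of a totally geodesic submanifold of dimension $k$.*

### 1.4 Earlier Proofs.

In [12], Theorem 1.1 is reduced by rescaling to the Bernstein theorem of Jost & Xin [7] and Yuan [18], whose proofs use harmonic maps into Grassmannians and geometric measure theory respectively. Theorem 1.2 then requires nine lemmas computing the Laplacian of a power of $\det(I+\rho^2A^2)$, a maximum principle for limits of supersolutions, and Aronszajn's unique continuation theorem. Smith later gave a simpler treatment for surfaces [15] and studied the analogous degeneration over flat Minkowski space [14]. We know of no other proof covering all dimensions and all ambient metrics.

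We keep the rescaling in Darboux charts from [12], but prove the Bernstein theorem directly from the monotonicity formula and Poincaré's inequality. The rotation by $\pi/4$ which makes this possible is Yuan's [18]. The use of a bounded, strictly subharmonic function to find scales of small energy comes from harmonic map theory (compare [8]). Recognising a blow-up as a plane by its density is familiar from White [17].

For the degeneration, we replace the determinant by the smallest angle $\beta$ between $\hat\Sigma$ and the vertical. The only term quadratic in $\nabla A$ that has the wrong sign then cancels, and the required inequality takes a few lines. It is a relative of the Jacobi inequalities of Warren & Yuan [16] and Qiu & Zhou [11], and we state it with Calabi's barriers [2]. Strong maximum principles for an extreme eigenvalue appear in the constant rank theorems of [1] and [10], and are used in [3] to exclude vertical tangent planes in flat space. Since $\beta$ vanishes to second order at its zeroes, we need the inequality only where $\beta>0$, and no approximating sequence is involved. Finally, Aronszajn's theorem is replaced by a parity argument, which goes back to Harvey and Lawson's study of normal bundles [6].

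### 1.5 Structure of This Paper.

(i) Part 2 contains the definitions and the two identities on which all our calculations rest.

(ii) Part 3 proves Theorem 1.1.

(iii) Part 4, which is independent of part 3, proves Theorems 1.3 and 1.2.

## 2 - Definitions and Basic Identities.

### 2.1 Immersed Submanifolds.

Immersed submanifolds are smooth and connected, and carry the induced metric. Pointed immersions $(S_m,f_m,p_m)$ converge to $(S,f,p)$ in the **Cheeger/Gromov topology** when there are maps $\varphi_m:(S,p)\to(S_m,p_m)$ such that, on each relatively compact open set, $\varphi_m$ is eventually a diffeomorphism onto its image and $f_m\circ\varphi_m\to f$ smoothly.

We use the Arzelà-Ascoli theorem for immersions [13, Theorem 1.2]: *in a complete Riemannian manifold, a sequence of complete, pointed, $n$ dimensional immersed submanifolds subconverges to another such submanifold, provided that the base points stay in a compact set and that, for all $j\geq0$ and $R>0$, the $j$'th covariant derivatives of the second fundamental forms are uniformly bounded on the balls of radius $R$ about the base points.*

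### 2.2 Positive Lagrangian Planes.

Let $E$ be a Euclidean space of dimension $n$, and give $E\oplus iE$ its standard symplectic form. A Lagrangian subspace $P$ is **positive** if $\langle X,Y\rangle\geq0$ for all $X+iY\in P$. If we write $X+iY=e^{i\pi/4}(\xi+i\eta)$, then $2\langle X,Y\rangle=|\xi|^2-|\eta|^2$. The positive Lagrangian subspaces are therefore exactly the graphs
$$
P=\{e^{i\pi/4}(\xi+iT\xi):\xi\in E\},\qquad T\text{ symmetric},\quad\|T\|\leq1. \tag{2.1}
$$
Here $\|\cdot\|$ is the operator norm, while $|\cdot|$ will denote the Euclidean norm of a tensor.

Write the eigenvalues of $T$ as $\tan(\alpha_j-\pi/4)$, where $\pi/2\geq\alpha_1\geq\dots\geq\alpha_n\geq0$. If $(e_j)$ is a corresponding orthonormal eigenbasis, then $P$ is spanned by the vectors $e^{i\alpha_j}e_j$. We call the $\alpha_j$ the **angles** of $P$. They depend continuously on $P$. Their sum, which equals $n\pi/4+\operatorname{tr}\arctan T$, is the **phase** of $P$.

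A **positive special Legendrian structure** on a manifold $Z$ of dimension $2n+1$ is a contact distribution $W$ together with an identification $W=E\oplus iE$, where $E$ is a Euclidean vector bundle, under which the two symplectic forms are proportional. A Legendrian submanifold is **positive special Legendrian** if its tangent planes are positive and have constant phase. It is **$\theta$-special** if this phase lies in $\theta+\pi\mathbb Z$. When $E$ is oriented, with complex volume form $\Omega$, this is the condition of [12] that $\operatorname{Im}(e^{-i\theta}\Omega)$ vanish on the submanifold.

### 2.3 The Sphere Bundle.

Multiplying the metric of $M$ by $\rho^{-2}$, we assume from now on that $\rho=1$. We give $S_1M$ the Sasaki metric, which is complete when $M$ is. A tangent vector to $S_1M$ at $v$ with horizontal part $X$ and vertical part $Y$ is written $X+iY$. The contact plane is $W_v=v^\perp\oplus iv^\perp$, and this defines a positive special Legendrian structure.

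An immersion $\nu:S\to S_1M$ of an $n$ dimensional manifold, with projection $f:S\to M$, is Legendrian when $\langle\nu,df\rangle=0$. It is thus a Gauss lifting wherever $f$ is an immersion, and its tangent plane there is $\{X+iAX\}$. This plane is positive exactly when $A\geq0$, and its angles are then $\arctan\lambda_j$. Since $\sum\arctan\lambda_j\geq(n-1)\pi/2$ forces $A\geq0$, we obtain the inclusion of $\hat{\mathcal F}_{1,\theta}(M)$ in $\mathcal{SL}^+_\theta(S_1M)$.

For any positive Legendrian immersion, the dimension of $\ker df$ is the number of angles equal to $\pi/2$.

### 2.4 Differentiating the Equation.

Let $H$ be a symmetric $2$-tensor on a Riemannian manifold such that $\operatorname{tr}\arctan H$ is constant. At a given point, take an orthonormal eigenbasis with eigenvalues $\lambda_j$, and set
$$
c_j=\frac1{1+\lambda_j^2}.
$$
Differentiating once gives $\operatorname{tr}((I+H^2)^{-1}H_{;l})=0$. This relation and its derivative read
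$$
\sum_jc_jH_{jj;l}=0,\qquad\sum_jc_jH_{jj;ll}=2\sum_{j,k}\lambda_jc_jc_kH_{jk;l}^2. \tag{2.2}
$$

## 3 - Compactness.

### 3.1 Entire Solutions.

We use two classical facts. First, if $\operatorname{tr}\arctan D^2v$ is constant, then the graph of $Dv$ is minimal [6]. Second, let $L$ be a properly embedded, $n$ dimensional minimal submanifold of Euclidean space. Put $L_r=L\cap\{|z|<r\}$ and $I_h(r)=r^{-n}\int_{L_r}h$. For smooth $h$ and $0<s<t$, the monotonicity formula [4, Chapter 1] states that
$$
I_h(t)-I_h(s)=\int_{L_t\setminus L_s}h\,\frac{|z^\perp|^2}{|z|^{n+2}}+\frac12\int_s^tr^{-n-1}\int_{L_r}(r^2-|z|^2)\,\Delta h\;dr, \tag{3.1}
$$
where $z^\perp$ is the normal component of the position vector.

**Lemma 3.1 (compare [7], [18]).** *If $v\in C^\infty(\mathbb R^n)$ satisfies $\|D^2v\|\leq1$, and if $\operatorname{tr}\arctan D^2v$ is constant, then $D^3v=0$.*

**Proof:** We may assume that $Dv(0)=0$. Let $L$ be the graph of $Dv$. Its metric $g=I+(D^2v)^2$ lies between $I$ and $2I$. Since $L$ is minimal, the coordinates are harmonic and $\Delta=g^{jk}\partial_j\partial_k$.

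Let $h=|D^2v|^2$. At a point where $D^2v$ is diagonal, (2.2) gives
$$
\frac12\Delta h=\sum_{j,k,l}c_kv_{jkl}^2+\sum_{j,l}\lambda_lc_jv_{jjll}=\sum_{j,k,l}c_k(1+2c_j\lambda_j\lambda_l)\,v_{jkl}^2.
$$
Every coefficient is non-negative, because $|2c_j\lambda_j|\leq1$ and $|\lambda_l|\leq1$. It is at least $1/2$ when $\lambda_j\lambda_l\geq0$, and this holds for at least one cyclic permutation of each triple $(j,k,l)$. Hence
$$
\Delta h\geq\tfrac13|D^3v|^2.
$$

The function $I_h$ is bounded, and $|z|^2\leq r^2/2$ on the part of $L$ above $B_{r/2}$. Thus, by (3.1),
$$
\int_1^\infty\Big(r^{2-n}\int_{B_{r/2}}|D^3v|^2dx\Big)\frac{dr}r<\infty.
$$
There are therefore radii $r_m\to\infty$ for which the functions $v_m(x)=r_m^{-2}v(r_mx)$ satisfy $\int_{B_1}|D^3v_m|^2\to0$. By Poincaré's inequality, after passing to a subsequence, $D^2v_m$ tends almost everywhere in $B_1$ to a constant matrix $T$. The maps $Dv_m$ are $1$-Lipschitz and vanish at $0$, so they tend uniformly to $x\mapsto Tx$. By dominated convergence,
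$$
I_1(r_m)=\int_{|x|^2+|Dv_m|^2<1}\sqrt{\det(I+(D^2v_m)^2)}\,dx\ \longrightarrow\ \int_{|x|^2+|Tx|^2<1}\sqrt{\det(I+T^2)}\,dx=\operatorname{Vol}(B_1).
$$
Since $L$ is smooth, $I_1(s)$ has the same limit as $s\to0$. Formula (3.1), applied to the constant function $1$, now yields $z^\perp=0$. In other words, $Dv(x)=D^2v(x)x$. It follows that $Dv(tx)/t$ is independent of $t>0$, and so $Dv(x)=D^2v(0)x$. $\square$

### 3.2 The Compactness Theorem.

**Proof of Theorem 1.1:** Bounded subsets of $Z$ are relatively compact, and the conditions defining $\mathcal{SL}^+_\theta(Z)$ pass to limits. By section 2.1, it therefore suffices to bound the second fundamental forms and each of their derivatives, uniformly over $\mathcal{SL}^+_\theta(Z)$, near any given point of $Z$.

**First step: we write the submanifolds as graphs of uniform size.**

Choose Darboux coordinates $z=(x,y,t)$ centred at the given point, so that $W=\ker(dt-y\cdot dx)$, and choose a local orthonormal frame of $E$. Each plane $W_z$ then has two systems of linear coordinates, namely $(dx,dy)$ and the coordinates $(\xi,\eta)$ of section 2.2. They differ by a conformally symplectic matrix which depends smoothly on $z$. Every such matrix lifts to a contact transformation fixing the origin, so we may arrange that the two systems agree at $z=0$.

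By (2.1), for $z$ in a small ball $U$, every positive Lagrangian plane in $W_z$ has the form $dy=H\,dx$, where $H$ is symmetric and
$$
\|H\|\leq1+C|z|\leq2. \tag{3.2}
$$
Its phase is $n\pi/4+F(z,H)$, where $F$ is smooth on $\overline U\times\{\|H\|\leq2\}$ and $F(0,H)=\operatorname{tr}\arctan H$. After shrinking $U$, the matrix $(\partial F/\partial H_{jk})$ is uniformly positive definite on this set.

By (3.2), there is $c>0$ such that $|dx(V)|\geq c|V|$ for all vectors $V$ in these planes. Fix a smaller ball $U'$ about $0$, and let $r=c\operatorname{dist}(U',Z\setminus U)$. Consider an element of $\mathcal{SL}^+_\theta(Z)$ and a point of it lying over $(x_0,y_0,t_0)\in U'$. Any segment of length less than $r$ issuing from $x_0$ lifts to the submanifold, starting at this point: the lift is too short to leave $U$, and completeness allows it to be continued. These lifts form a graph over $B_r(x_0)$. As it is Legendrian, it is the graph of $Ju=(x,Du,u)$ for some function $u$, and
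$$
F(Ju,D^2u)=\text{constant}. \tag{3.3}
$$

**Second step: we bound the third derivatives.**

We claim that $|D^3u(x_0)|$ is uniformly bounded when $Ju(x_0)$ is close enough to $0$. If not, there are such functions $u_m$ on balls $B_r(x_m)$ with $Ju_m(x_m)\to0$ and $|D^3u_m(x_m)|\to\infty$. Choose $r_m\to0$ such that $r_m|D^3u_m(x_m)|\to\infty$. Let $x_m'$ maximise $(r_m-|x-x_m|)\,|D^3u_m(x)|$ over $B_{r_m}(x_m)$, and set
$$
\Lambda_m=|D^3u_m(x_m')|,\qquad\delta_m=\tfrac12(r_m-|x_m'-x_m|).
$$
Then $\delta_m\Lambda_m\to\infty$, and $|D^3u_m|\leq2\Lambda_m$ on $B_{\delta_m}(x_m')$. For $|x|<\delta_m\Lambda_m$, define
$$
z_m(x)=Ju_m(x_m'+x/\Lambda_m),\qquad v_m(x)=\Lambda_m^2\,u_m(x_m'+x/\Lambda_m)-\ell_m(x),
$$
where the affine function $\ell_m$ is chosen so that $v_m$ and $Dv_m$ vanish at $0$. The maps $z_m$ tend uniformly to $0$ and are bounded in $C^2$. Moreover, $F(z_m,D^2v_m)$ is constant, and
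$$
\|D^2v_m\|\leq1+o(1),\qquad|D^3v_m|\leq2,\qquad|D^3v_m(0)|=1.
$$
Differentiating the equation, we see that each $\partial_lv_m$ solves a uniformly elliptic linear equation whose coefficients and right hand side are bounded in $C^1$. The interior Schauder estimates [5, Chapter 6] bound $v_m$ in $C^{3,1/2}$ on compact sets. A subsequence thus converges in $C^3_{\mathrm{loc}}(\mathbb R^n)$ to a function $v$ such that $\|D^2v\|\leq1$, $\operatorname{tr}\arctan D^2v$ is constant, and $|D^3v(0)|=1$. By elliptic regularity $v$ is smooth. This contradicts Lemma 3.1 and proves the claim.

**Final step: we bound the higher derivatives.**

When $Ju(x_0)$ lies in a still smaller neighbourhood of $0$, the claim bounds $u$ in $C^3$ on a ball of fixed radius about $x_0$. The Schauder estimates for the successive derivatives of (3.3) then bound every derivative of $u$ at $x_0$, as required. $\square$

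## 4 - Degenerate Limits.

### 4.1 The Angle with the Vertical.

Let $\hat\Sigma=(S,\nu)$ be a positive special Legendrian submanifold of $S_1M$ of phase $\theta$, and let $f:S\to M$ be its projection. Define the continuous function
$$
\beta=\frac\pi2-\alpha_1\geq0.
$$
The open set $S^+=\{\beta>0\}$ is where $f$ is an immersion. On this set, $A$ has eigenvalues $\lambda_1\geq\dots\geq\lambda_n\geq0$, with $\lambda_1=\cot\beta$, and (2.2) holds for $H=A$.

On $S^+$, semicolons denote covariant derivatives for the metric induced by $f$, in an orthonormal eigenbasis $(e_j)$ of $A$. We write
$$
\mathcal L\psi=\operatorname{tr}\big((I+A^2)^{-1}\operatorname{Hess}\psi\big)=\sum_jc_j\psi_{;jj},\qquad|d\psi|^2=\sum_jc_j\psi_{;j}^2.
$$
Thus $|d\psi|$ is the norm for the metric induced by $\nu$, which is smooth on the whole of $S$.

Fix a compact subset $K$ of $S$. In this section, all constants are uniform over $K\cap S^+$, even though $A$ may be unbounded there. By the Codazzi equation, $A_{jk;l}-A_{jl;k}$ is a component of the curvature tensor of $M$ contracted with $\nu$. Differentiating this tensor introduces at most one factor of $A$. Hence
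$$
A_{jk;l}-A_{jl;k}=O(1),\qquad A_{jk;lm}-A_{jl;km}=O(1+\lambda_1). \tag{4.1}
$$

**Lemma 4.1.** *If $\psi$ is smooth near $K$, then $\mathcal L\psi$ is bounded on $K\cap S^+$.*

**Proof:** Since $\nu$ is an immersion, we may locally write $\psi=\Psi\circ\nu$, with $\Psi$ smooth on $TM$. Given $p\in K\cap S^+$, take normal coordinates of $M$ at $f(p)$ along $e_1,\dots,e_n,\nu$, and let $(x,v)$ be the associated coordinates of $TM$. Along the geodesic of the hypersurface with initial velocity $e_j$, the map $\nu$ satisfies, at $p$,
$$
x'=e_j,\qquad v'=\lambda_je_j,\qquad x''=-\lambda_j\nu,\qquad v''=\sum_kA_{kj;j}e_k-\lambda_j^2\nu+O(1).
$$
By the chain rule, $\psi_{;jj}=\sum_kA_{kj;j}\,\partial\Psi/\partial v^k+O(1+\lambda_j^2)$. Multiply by $c_j$ and sum over $j$. The result is bounded because, by (4.1) and (2.2),
$$
\sum_jc_jA_{kj;j}=\sum_jc_jA_{jj;k}+O(1)=O(1).\qquad\square
$$

**Lemma 4.2.** *There is $C>0$ with the following property. Near every $p\in K\cap S^+$ there is a smooth function $b\geq\beta$ such that, at $p$,*
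$$
b=\beta,\qquad\mathcal Lb\leq C\beta\,(1+|db|).
$$

**Proof:** Extend $e_1$ by parallel transport along the geodesics of the hypersurface issuing from $p$. Set $a=\langle Ae_1,e_1\rangle$ and $b=\pi/2-\arctan a$. Then $b\geq\beta$, with equality at $p$. We calculate at $p$, where $a_{;j}=A_{11;j}$ and $a_{;jj}=A_{11;jj}$.

For $j\neq1$, the Ricci identity gives $A_{1j;1j}-A_{1j;j1}=\sigma_j(\lambda_1-\lambda_j)$, where $\sigma_j$ is the sectional curvature of the hypersurface on $e_1\wedge e_j$. By the Gauss equation, $\sigma_j=\lambda_1\lambda_j+O(1)\geq-C$. Combining this with (4.1), we obtain, for all $j$,
$$
A_{11;jj}\geq A_{jj;11}-C(1+\lambda_1).
$$
Now use the second identity of (2.2) with $l=1$. All the terms on its right hand side are non-negative, and we keep those with $j=1$. Since $A_{1k;1}=a_{;k}+O(1)$,
$$
\mathcal La\geq2\lambda_1c_1\sum_kc_kA_{1k;1}^2-C(1+\lambda_1)\geq2\lambda_1c_1|da|^2-C\lambda_1c_1|da|-C(1+\lambda_1).
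$$
On the other hand, $db=-c_1\,da$ and $\mathcal Lb=-c_1\mathcal La+2\lambda_1c_1^2|da|^2$. The terms in $|da|^2$ cancel, leaving
$$
\mathcal Lb\leq Cc_1(1+\lambda_1)(1+|db|).
$$
Finally, $c_1(1+\lambda_1)=\sin\beta\,(\sin\beta+\cos\beta)\leq2\beta$. $\square$

### 4.2 Propagation of Vertical Points.

**Lemma 4.3.** *If $\beta$ vanishes at one point, then it vanishes identically.*

**Proof:** Suppose not. Since $S$ is connected, $S^+$ has a boundary point. In a chart about this point, expand a ball centred at a nearby point of $S^+$ until it first meets a zero of $\beta$. After rescaling, we obtain a coordinate ball $K=\{|y|\leq2\}$ such that $\beta>0$ in its interior and $\beta(y_0)=0$ for some $y_0\in\partial K$.

The tangent planes of $\hat\Sigma$ define, through (2.1), a smooth field $T$ of symmetric endomorphisms. Its greatest eigenvalue is $\tan(\pi/4-\beta)\leq1-\beta$. Near $y_0$, choose a smooth unit section $e$ of $\nu^\perp$ such that $Te=e$ at $y_0$. Then $0\leq\beta\leq1-\langle Te,e\rangle$. The right hand side is smooth and attains its minimum, zero, at $y_0$. Hence
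$$
\beta(y)=O(|y-y_0|^2). \tag{4.2}
$$

Let $C$ be the constant of Lemma 4.2. Set $\psi=4-|y|^2$ and $h=e^{s\psi}-1$. On the annulus $1\leq|y|<2$, the norm $|d\psi|$ has a positive lower bound, and $\mathcal L\psi$ is bounded by Lemma 4.1. We may thus fix $s$ so large that, on this annulus,
$$
\mathcal Lh=e^{s\psi}\big(s^2|d\psi|^2+s\mathcal L\psi\big)\geq2Ch.
$$
Choose $\epsilon>0$ such that $\epsilon|dh|\leq1$ on $K$ and $\epsilon h\leq\beta$ on $\{|y|=1\}$.

Suppose that $\beta-\epsilon h$ has a negative minimum over the closed annulus. It is attained at an interior point $p$. With $b$ as in Lemma 4.2, the function $b-\epsilon h$ also has a local minimum at $p$. At this point, therefore, $|db|=\epsilon|dh|\leq1$ and
$$
2C\epsilon h\leq\epsilon\mathcal Lh\leq\mathcal Lb\leq2C\beta<2C\epsilon h,
$$
which is impossible. Thus $\beta\geq\epsilon h$ on the annulus. Since $h$ grows linearly along the inward radius at $y_0$, this contradicts (4.2). $\square$

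### 4.3 The Geometry of Vertical Submanifolds.

**Proof of Theorem 1.3:** If $\beta$ never vanishes, then (i) holds. Otherwise, by Lemma 4.3, the maximal rank $k$ of $df$ is less than $n$.

Near a point of rank $k$, the map $f$ is a submersion onto an embedded $k$ dimensional submanifold $\Gamma$ of $M$. Since $\langle\nu,df\rangle=0$, the immersion $\nu$ sends a neighbourhood of this point into the unit normal bundle $N\Gamma$. As $N\Gamma$ has dimension $n$, the image is an open subset $O$ of $N\Gamma$, and we may assume that $O$ projects onto $\Gamma$.

For $v$ normal to $\Gamma$, let $A_vX=(\nabla_Xv)^\top$ be the corresponding shape operator, which is linear in $v$. Then
$$
T_vN\Gamma=\{X+iA_vX:X\in T\Gamma\}\oplus i\,(T\Gamma^\perp\cap v^\perp).
$$
The second summand has dimension $n-k$. For $v\in O$, the hypotheses on $\hat\Sigma$ therefore become
$$
A_v\geq0,\qquad\operatorname{tr}\arctan A_v=\theta-(n-k)\pi/2.
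$$
Each fibre of $N\Gamma$ is a sphere of dimension $n-k\geq1$, and so is connected. On this sphere, the function $v\mapsto\operatorname{tr}\arctan A_v$ is real analytic, odd, and constant on a non-empty open set. It is therefore zero. Hence $\theta=(n-k)\pi/2$ and, by positivity, $A_v=0$ for $v\in O$. By linearity in $v$, the submanifold $\Gamma$ is totally geodesic.

It remains to see that every point has rank $k$. At a point of smaller rank, more than $n-k$ angles would equal $\pi/2$. The angles being non-negative, their sum would then exceed $\theta$. This proves (ii). $\square$

**Proof of Theorem 1.2:** The phase and the value $\beta(p)$ at the base point are continuous functions on $\mathcal{SL}^+_\theta(S_1M)$, and the former takes its values in the discrete set $\theta+\pi\mathbb Z$. By Theorem 1.3,
$$
\hat{\mathcal F}_{1,\theta}(M)=\{(\hat\Sigma,p):\hat\Sigma\text{ has phase }\theta\text{ and }\beta(p)>0\}.
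$$
This set is open, so any boundary point $(S,\nu,p)$ has phase $\theta$ and satisfies $\beta(p)=0$. It thus falls under case (ii) of Theorem 1.3. Since $(n-1)\pi/2\leq\theta<n\pi/2$, we must have $k=1$, $n\geq2$ and $\theta=(n-1)\pi/2$. This proves (i).

To prove (ii), observe that $f$ is locally a submersion onto a geodesic arc. The map $q\mapsto\operatorname{Im}(df_q)$ from $S$ to the projectivised tangent bundle of $M$ is therefore tangent to the geodesic foliation. As $S$ is connected, it takes its values in a single leaf, that is, in one maximal geodesic $\Gamma$. Consequently $\nu$ factors through a local isometry $S\to N\Gamma$. Since $S$ is complete and $N\Gamma$ is connected, this map is a covering and $N\Gamma$ is complete. Parallel normal fields lift arcs of $\Gamma$ to arcs of the same length in $N\Gamma$, so $\Gamma$ is complete as well. $\square$
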